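\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}[1]{\operatorname{vol}\nolimits_{#1}}
\newcommand{\crosp}{\Diamond}
\renewcommand{\epsilon}{\varepsilon}

\title[Projections of the cross-polytope via shortest preimages]
{Maximal projections of the cross-polytope via shortest preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A38, 52A40}
\keywords{cross-polytope, volume of projections, lifting, orthant}

\begin{document}

\begin{abstract}
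We give a short self-contained proof of Ivanov's inequality
\[
 \vol{k}\conv\{\pm v_1,\dots,\pm v_n\}
 \le \frac{2^k}{k!}\sqrt{\det\Bigl(\sum_{i=1}^n v_i\otimes v_i\Bigr)}
\]
for vectors spanning $\R^k$, together with its equality case. In particular,
the largest $k$-dimensional projections of the cross-polytope are exactly the
coordinate ones. We lift every point of $\R^k$ to an $\ell_1$-shortest
preimage in $\R^n$. The lifted points form a union of orthants, and on an
orthant the cross-polytope and the Euclidean ball have a known volume ratio.
The inequality then says that a subset of an ellipsoid has at most the volume
of the ellipsoid.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Vaaler \cite{Vaaler}, no $k$-dimensional central section of
the cube $[-1,1]^n$ has smaller volume than a coordinate one. The dual
question \cite{Ball} asks for the largest $k$-dimensional projection of the
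cross-polytope
\[
 \crosp^n=\{t\in\R^n:\norm{t}_1\le 1\}.
\]
For a long time the answer was known only for $k=2$, $3$ and $n-1$
\cite{Ball,BN,Filliman,Ivanov21}; the survey \cite{NT} describes the history.
Ivanov \cite{Ivanov26} recently settled all dimensions.

\begin{thm}[Ivanov]\label{thm:projection}
For the orthogonal projection $P_E$ onto any $k$-dimensional subspace
$E\subset\R^n$,
\[
 \vol{k}(P_E\crosp^n)\le\vol{k}\crosp^k=\frac{2^k}{k!},
\]
and the bound is attained exactly by the coordinate subspaces.
\end{thm}

He derived it from an affine-invariant inequality, which is also the statement
we prove.

\begin{thm}[Ivanov]\label{thm:affine}
Suppose that $v_1,\dots,v_n$ span $\R^k$, and let
$A=\sum_{i=1}^n v_i\otimes v_i$. Then
\begin{equation}\label{eq:main}
 \vol{k}\conv\{\pm v_1,\dots,\pm v_n\}\le\frac{2^k}{k!}\sqrt{\det A},
\end{equation}
with equality precisely when the non-zero vectors $A^{-1/2}v_i$ form an
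orthonormal basis of $\R^k$.
\end{thm}

To get Theorem~\ref{thm:projection}, identify $E$ isometrically with $\R^k$
and take $v_i=P_Ee_i$. Then $A$ is the identity. The equality condition forces
$P_Ee_i=0$ for $n-k$ indices $i$, so that $E$ is a coordinate subspace, and
such subspaces clearly give equality.

Our starting point is to read \eqref{eq:main} as a comparison of two images
under one map. Let $V$ be the $k\times n$ matrix with columns
$v_1,\dots,v_n$, so that $A=VV^T$, and let $B^m$ be the Euclidean unit ball
of $\R^m$. The convex hull in \eqref{eq:main} is $V\crosp^n$. The image $VB^n$
is the ellipsoid $A^{1/2}B^k$, as both have support function
$x\mapsto|V^Tx|$. Hence \eqref{eq:main} is the same as
\begin{equation}\label{eq:ratio}
 \frac{\vol{k}(V\crosp^n)}{\vol{k}\crosp^k}
 \le\frac{\vol{k}(VB^n)}{\vol{k}B^k}.
\end{equation}
We will see that the two ratios become \emph{equal} once $B^n$ is intersected
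with a suitable union of orthants.

The only earlier proof known to us is that of \cite{Ivanov26}. It normalizes
the vectors to a tight frame, triangulates the boundary of their absolute
convex hull, checks that each simplex defines a contraction, and bounds its
determinant by a Gaussian integral over its cone. We keep from it the idea of
measuring simplicial pieces against a Euclidean object. However, we need no
normalization, no facts on faces or triangulations of polytopes, and no
estimate for an individual piece. The single inequality in our volume
computation is an inclusion of sets, and the equality case is read off from
that inclusion.

The tools are classical. Comparing simplices with sectors of a ball goes back
to Rogers \cite{Rogers}, whose method Karasev \cite{Karasev} applied to
Vaaler's theorem. Lemma~\ref{lem:lifting} below is a form of the lifting
theorem of Walkup and Wets \cite{WW}; we prove it in a few lines with the
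lexicographic tie-breaking of linear programming \cite{DOW}. The fact that
$\ell_1$-minimality depends only on signs is familiar in sparse recovery, see
\cite[Section~2.1]{BF}. None of these results is assumed in what follows.

\section{A lifting via shortest preimages}

By an \emph{orthant} we mean the set of all vectors in $\R^n$ whose
coordinates have prescribed signs, each sign being $+$, $-$ or $0$. The $3^n$
orthants partition $\R^n$, and each is an open subset of the coordinate
subspace that it spans.

\begin{lem}\label{lem:lifting}
For every linear map $V\colon\R^n\to\R^k$ there is a union of orthants
$S\subset\R^n$ such that $V$ is injective on $S$ and
$V(S\cap\crosp^n)=V\crosp^n$.
\end{lem}

\begin{proof}
Write $s\prec t$ if $(\norm{s}_1,s_1,\dots,s_n)$ is lexicographically smaller
than $(\norm{t}_1,t_1,\dots,t_n)$. Every non-empty fiber of $V$ has a unique
least element: its $\ell_1$-shortest points form a non-empty compact set, on
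which we minimize the coordinates in turn. Let $S$ consist of these least
elements. Then $V$ is injective on $S$. If a fiber meets $\crosp^n$, its least
element lies in $\crosp^n$, so $V(S\cap\crosp^n)=V\crosp^n$.

Now let $s$ and $t$ lie in the same orthant. We show that $s\notin S$ implies
$t\notin S$. Take $s'\prec s$ with $Vs'=Vs$. As the signs of $s$ and $t$
agree, $\norm{t-\epsilon s}_1=\norm{t}_1-\epsilon\norm{s}_1$ for a small
$\epsilon>0$. The vector $t'=t-\epsilon s+\epsilon s'$ therefore satisfies
\[
 \norm{t'}_1-\norm{t}_1\le\epsilon\bigl(\norm{s'}_1-\norm{s}_1\bigr)
 \qquad\text{and}\qquad
 t'-t=\epsilon(s'-s).
\]
Thus $s'\prec s$ gives $t'\prec t$. Since $Vt'=Vt$, we have $t\notin S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}

\begin{proof}
Take $S$ from Lemma~\ref{lem:lifting}, and let $O\subset S$ be an orthant.
Since $V$ is injective on $O$, we have $\dim O\le k$. We claim that
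\[
 \frac{\vol{k}V(O\cap\crosp^n)}{\vol{k}\crosp^k}
 =\frac{\vol{k}V(O\cap B^n)}{\vol{k}B^k}.
\]
If $\dim O<k$, both sides vanish. If $\dim O=k$, then $O\cap\crosp^n$ and
$O\cap B^n$ have volumes $2^{-k}\vol{k}\crosp^k$ and $2^{-k}\vol{k}B^k$, and
$V$ multiplies all volumes in the span of $O$ by the same factor. This proves
the claim. Distinct orthants in $S$ have disjoint images, so summing over them
gives
\begin{equation}\label{eq:chain}
 \frac{\vol{k}(V\crosp^n)}{\vol{k}\crosp^k}
 =\frac{\vol{k}V(S\cap B^n)}{\vol{k}B^k}
 \le\frac{\vol{k}(VB^n)}{\vol{k}B^k}
 =\sqrt{\det A},
\end{equation}
which is \eqref{eq:main}.

Assume that equality holds in \eqref{eq:chain}. Let $\Sigma$ be the set of
points of $B^n$ with at most $k$ non-zero coordinates. It contains
$S\cap B^n$, so $V\Sigma$ is a compact subset of full measure in the ellipsoid
$VB^n$. Hence $V\Sigma=VB^n$. Choose $x\in\R^k$ that is not orthogonal to any
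non-zero $v_i$, scaled so that
\[
 t=V^Tx=\bigl(\langle v_1,x\rangle,\dots,\langle v_n,x\rangle\bigr)
\]
is a unit vector. Since $t\perp\ker V$, it is the only preimage of $Vt$ in
$B^n$. Therefore $t\in\Sigma$, and at most $k$ of the $v_i$ are non-zero. As
they span $\R^k$, exactly $k$ are.

Finally, let exactly $k$ of the $v_i$ be non-zero, and let $W$ be the square
matrix they form. Then $A=WW^T$, so $A^{-1/2}W$ is orthogonal, and both sides
of \eqref{eq:main} equal $2^k|\det W|/k!$. Thus equality in \eqref{eq:main}
and the condition in the theorem are each equivalent to having exactly $k$
non-zero vectors.
\end{proof}

\begin{rem}
The proof of \eqref{eq:ratio} uses nothing about the ball beyond its symmetry.
If $K\subset\R^n$ is any convex body invariant under permutations and sign
changes of the coordinates, then $\vol{k}(O\cap K)=2^{-k}\vol{k}(K\cap\R^k)$
for every $k$-dimensional orthant $O$, where $\R^k$ denotes a coordinate
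subspace. The same sum therefore gives
\[
 \frac{\vol{k}(V\crosp^n)}{\vol{k}\crosp^k}
 \le\frac{\vol{k}(VK)}{\vol{k}(K\cap\R^k)}.
\]
So, on every subspace, the cross-polytope has the smallest normalized
projection among all such bodies. Theorem~\ref{thm:projection} is the
comparison with $K=B^n$.
\end{rem}

\end{document}
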